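\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prob}[theo]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\oK}{\mathsf{K}}

\title{Extreme Eigenvalues of Triangle-free and $K_{r+1}$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex triangle-free graph with adjacency matrix $A$. Balogh, Clemen, Lidick\'y, Norin and Volec bounded its least signless Laplacian eigenvalue by $\frac{15n}{94}$, and Cai, Chen and Zhang recently obtained the sharp bound $\frac{7n}{50}$. Building on the latter work, we prove that
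\[\lambda_{\max}(A-S)+\lambda_{\min}(A+S)\le \frac{7n}{50}\]
for \emph{every} diagonal matrix $S$, and that only the balanced blow-ups of the Higman--Sims graph attain equality. The signless Laplacian bound is the case where $S$ is the degree matrix. The case $S=0$ solves a problem of Csikv\'ari. A third choice of $S$ gives a sharp bound for the semidefinite relaxation of Erd\H{o}s' problem on making triangle-free graphs bipartite.

By a separate, computer-free argument we show that for $K_{r+1}$-free graphs with $r\ge49$ the sharp bound is $(1-\frac2r)n$. This proves a conjecture of de Lima, Nikiforov and Oliveira for these $r$.
\end{abstract}

\section{Introduction}

We study spectral measures of how far from bipartite a graph with a forbidden clique can be. The subject grew out of a conjecture about $D_2(G)$, the least number of edges whose deletion leaves $G$ bipartite.

\begin{conj}[Erd\H{o}s~\cite{Erdos}]\label{conj:erdos}
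Every $n$-vertex triangle-free graph $G$ has $D_2(G)\le n^2/25$.
\end{conj}

Balogh, Clemen and Lidick\'y~\cite{BCL} obtained the bound $n^2/23.5$ for large $n$.

We write $\lambda_1(B)\ge\dots\ge\lambda_n(B)$ for the eigenvalues of a real symmetric $n\times n$ matrix $B$. For an $n$-vertex graph $G$ with adjacency matrix $A$ and diagonal degree matrix $D$, put $\lambda_i(G)=\lambda_i(A)$ and $q_n(G)=\lambda_n(Q)$, where $Q=A+D$ is the \emph{signless Laplacian}. Brandt~\cite{Brandt} showed that Conjecture~\ref{conj:erdos} would give $\lambda_1(G)+\lambda_n(G)\le 4n/25$ for regular triangle-free graphs, and he proved the bound $(3-2\sqrt2)n$ for them. He also observed that the ratio $7/50$ is attained by the Higman--Sims graph $G_{HS}$. By a theorem of Gewirtz~\cite{Gewirtz}, this is the only strongly regular graph with parameters $(100,22,0,6)$. Its distinct eigenvalues are $22$, $2$ and $-8$.

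The quantities $q_n(G)$ and $\lambda_1(G)+\lambda_n(G)$ agree on regular graphs, so Brandt's question extends to all graphs in two ways. For the first, de Lima, Nikiforov and Oliveira~\cite{LNO} proved $q_n(G)\le 4D_2(G)/n$ and deduced $q_n(G)\le 2n/9$ for triangle-free $G$. Balogh, Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV} lowered this to $15n/94$, reported $0.15467n$ from a larger computation, and suggested that $0.14n$ may be the truth. This was recently confirmed by a flag algebra computation, following an approach of Zhou~\cite{Zhou}.

\begin{theo}[Cai, Chen and Zhang~\cite{CCZ}]\label{thm:CCZ}
Every $n$-vertex triangle-free graph $G$ has $q_n(G)\le 7n/50$.
\end{theo}

Theorem~\ref{thm:CCZ} does not say which graphs are extremal. Less was known about the second extension.

\begin{prob}[Csikv\'ari~\cite{Csikvari}]\label{prob:csik}
Find the supremum of $(\lambda_1(G)+\lambda_n(G))/n$ over all triangle-free graphs.
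\end{prob}

Csikv\'ari proved the upper bound $3-2\sqrt2\approx0.1716$, which to our knowledge has not been improved. He also showed that $G_{HS}$ is optimal among strongly regular graphs.

Our main result treats both extensions at once and identifies the extremal graphs. For a real diagonal matrix $S$, let
\[\Phi(G,S)=\lambda_1(A-S)+\lambda_n(A+S).\]
Then $\Phi(G,0)=\lambda_1(G)+\lambda_n(G)$. Also $\Phi(G,D)=q_n(G)$, because the Laplacian $D-A$ has least eigenvalue $0$. A \emph{blow-up} of a graph replaces its vertices by independent sets and its edges by complete bipartite graphs. It is \emph{balanced} if the sets have equal size.

\begin{theo}\label{thm:main}
For every $n$-vertex triangle-free graph $G$ and every real diagonal matrix $S$,
\[\Phi(G,S)\le\frac{7}{50}\cdot n.\]
Equality holds if and only if $G$ is a balanced blow-up of $G_{HS}$ and $S$ is a multiple of the identity.
\end{theo}

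Optimizing over $S$ brings us closer to Conjecture~\ref{conj:erdos}. The Goemans--Williamson relaxation~\cite{GW} of $D_2(G)$ is
\[D_2^*(G)=\min\Big\{\frac14\sum_{uv\in E(G)}\|z_u+z_v\|^2:\ z_v\in\mathbb R^n,\ \|z_v\|=1\text{ for all }v\Big\}.\]
It satisfies $nq_n(G)/4\le D_2^*(G)\le D_2(G)$, where the first inequality is the Rayleigh bound applied to each coordinate. That inequality can be very wasteful: adding an isolated vertex makes $q_n$ zero and does not change $D_2^*$.

\begin{corl}\label{cor:three}
Every $n$-vertex triangle-free graph $G$ satisfies
\[q_n(G)\le\frac{7n}{50},\qquad \lambda_1(G)+\lambda_n(G)\le\frac{7n}{50},\qquad D_2^*(G)\le\frac{7n^2}{200}.\]
Each inequality is tight exactly for the balanced blow-ups of $G_{HS}$.
\end{corl}

In particular, the answer to Problem~\ref{prob:csik} is $7/50$.

For larger cliques, Tur\'an graphs are expected to be extremal. Let $c_r$ be the supremum of $q_n(G)/n$ over all $K_{r+1}$-free graphs.

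\begin{conj}[de Lima, Nikiforov and Oliveira~\cite{LNO}]\label{conj:LNO}
For every $r\ge3$ we have $c_r=1-2/r$.
\end{conj}

They proved $c_r\le1-3/(3r-1)$. The bounds on $D_2$ in~\cite{Sudakov} and~\cite{HLMNV} give $c_3\le4/9$ and $c_5\le16/25$, and for regular graphs Brandt~\cite{Brandt} obtained the coefficient $1-2/r+O(r^{-2})$. We know of no $r$ for which the conjecture had been settled. Allowing an arbitrary $S$ makes an induction on $r$ possible, and this proves the conjecture for all $r\ge49$.

\begin{theo}\label{thm:clique}
Let $G$ be an $n$-vertex $K_{r+1}$-free graph and let $S$ be a real diagonal matrix. If $r\ge49$, then
\[\Phi(G,S)\le\Big(1-\frac2r\Big)\cdot n,\]
with equality if and only if $G$ is a balanced blow-up of $K_r$ and $S$ is a multiple of the identity. For every $r\ge2$ we have $\Phi(G,S)\le(1-\frac2{r+1})n$.
\end{theo}

The proof of Theorem~\ref{thm:main} takes the computer-assisted work of~\cite{CCZ} as an input, in the form of Theorems~\ref{thm:CCZ} and~\ref{thm:cert}. We do not reprove it. The proof of Theorem~\ref{thm:clique} does not depend on that work.

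\section{Proof of Theorem~\ref{thm:main}}

For the inequality, we reweight the vertices of $G$ so that $S$ turns into a shifted degree matrix, and apply Theorem~\ref{thm:CCZ} to the corresponding unbalanced blow-up (Lemmas~\ref{l:weighted} and~\ref{l:perron}). For the case of equality, we find the spectrum of an extremal graph in Lemma~\ref{l:spectrum} and recover the graph from it in Lemma~\ref{l:blowup}. Throughout, $\one$ is the all-ones vector and $J$ is the all-ones matrix.

The weights come from the optimality condition familiar from the work of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{l:kkt}
Let $B$ be a real symmetric matrix. If $w$ maximizes or minimizes $w^TBw$ subject to $w\ge0$ and $\one^Tw=1$, then $(Bw)_v=w^TBw$ whenever $w_v>0$.
\end{lemma}

\begin{proof}
If $w_u,w_v>0$, then weight can be moved between $u$ and $v$ in either direction, so the derivative $2(Bw)_u-2(Bw)_v$ vanishes. Hence $Bw$ is constant on the support of $w$. Averaging with the weights $w$ identifies the constant.
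\end{proof}

\begin{lemma}\label{l:weighted}
Let $G$ be triangle-free and let $S=\diag(s_v)$ be such that $A+S$ is positive semidefinite. Then every $w\ge0$ satisfies
\[w^T(A-S)w\le\frac7{50}(\one^Tw)^2.\]
\end{lemma}

\begin{proof}
Let $w$ maximize the left-hand side subject to $w\ge0$ and $\one^Tw=1$, and call the maximum $\gamma$. The hypotheses pass to induced subgraphs, so we may assume that all $w_v$ are positive. Lemma~\ref{l:kkt} gives
\begin{equation}\label{e:kkt}
(Aw)_v-s_vw_v=\gamma\qquad\text{for all }v\in V(G).
\end{equation}
Each $s_v$ is nonnegative, being a diagonal entry of $A+S$.

For a large integer $N$, let $H$ be the blow-up of $G$ in which $v$ becomes a set $V_v$ of size $n_v=\lceil Nw_v\rceil$. Then $H$ is triangle-free and has $N+O(1)$ vertices. Given $z\in\mathbb R^{V(H)}$, put $y_v=\sum_{i\in V_v}z_i$. By semidefiniteness and the Cauchy--Schwarz inequality, the adjacency matrix $A_H$ of $H$ satisfies
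\[z^TA_Hz=y^TAy\ge-\sum_vs_vy_v^2\ge-\sum_vs_vn_v\sum_{i\in V_v}z_i^2.\]
The vertices of $V_v$ have degree $\sum_uA_{vu}n_u$. So the least signless Laplacian eigenvalue of $H$ is at least
\[\min_v\Big(\sum_uA_{vu}n_u-s_vn_v\Big)=\gamma N+O(1),\]
where we used~\eqref{e:kkt}. Applying Theorem~\ref{thm:CCZ} to $H$ and letting $N\to\infty$ gives $\gamma\le7/50$.
\end{proof}

We pass to eigenvalues by substituting a Perron vector, as Wilf~\cite{Wilf} did in the Motzkin--Straus inequality.

\begin{lemma}\label{l:perron}
Let $G$ be an $n$-vertex graph and $c>0$. Suppose that $w^T(A-S)w\le c(\one^Tw)^2$ for all $w\ge0$ and all diagonal $S$ with $A+S$ positive semidefinite. Then $\Phi(G,S)\le cn$ for every diagonal $S$. If equality holds, then $S-D$ is a multiple of the identity and $q_n(G)=cn$.
\end{lemma}

\begin{proof}
Adding a multiple of $I$ to $S$ does not change $\Phi(G,S)$, so assume $\lambda_n(A+S)=0$. The off-diagonal entries of $A-S$ are nonnegative, so $\lambda_1(A-S)$ has a nonnegative unit eigenvector $p$. Thus
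\[\Phi(G,S)=p^T(A-S)p\le c(\one^Tp)^2\le cn.\]
In the case of equality $p$ is constant. Then $(A-S)\one=cn\one$, that is, $S=D-cnI$. Hence $q_n(G)=\lambda_n(A+S)+cn=cn$.
\end{proof}

It remains to find the triangle-free graphs with $q_n(G)=7n/50$. For this we need the inequality from which Theorem~\ref{thm:CCZ} is derived in~\cite{CCZ}. Let $e_x$ be the standard basis vector of a vertex $x$. For an ordered pair $(x,y)$ of adjacent vertices, put $\Delta=\frac1nD-\frac{\deg(x)+\deg(y)}{2n}I$, and let $U^{xy}$ be the $n\times5$ matrix with columns
\begin{gather*}
U_0=\Big(\frac An-\frac I{50}\Big)A(e_x-e_y),\qquad U_1=\frac{\deg(x)-\deg(y)}nA(e_x+e_y),\qquad U_2=\Delta A(e_x-e_y),\\
U_3=\Big(\frac An+\frac{2I}{25}\Big)U_0,\qquad U_4=\Delta U_0+\frac{(\deg(x)-\deg(y))^2}{4n^2}A(e_x-e_y).
\end{gather*}
Only the first two columns will matter to us. Summing over all such pairs, define
\[F(G)=\sum_{(x,y)}(U^{xy})^T\Big(Q-\frac{7n}{50}I\Big)U^{xy}.\]

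\begin{theo}[Cai, Chen and Zhang~{\cite[Section 3]{CCZ}}]\label{thm:cert}
There is a positive definite $5\times5$ matrix $B$ such that $\tr(BF(G))\le0$ for every triangle-free graph $G$.
\end{theo}

\begin{lemma}\label{l:spectrum}
Let $G$ be an $n$-vertex triangle-free graph with $q_n(G)=7n/50$, and let $b=n/100$. Then $G$ is $22b$-regular, and every eigenvalue of $A$ on $\one^\perp$ lies in $\{2b,0,-8b\}$.
\end{lemma}

\begin{proof}
Every component of $G$ has least signless Laplacian eigenvalue at least $7n/50$. By Theorem~\ref{thm:CCZ}, $G$ is therefore connected. It has an edge since $q_n(G)>0$.

The matrix $Q-\frac{7n}{50}I$ is positive semidefinite, and hence so is $F(G)$. As $B$ is positive definite, Theorem~\ref{thm:cert} forces $F(G)=0$. It follows that
\begin{equation}\label{e:kernel}
\Big(Q-\frac{7n}{50}I\Big)U^{xy}=0\qquad\text{for every edge }xy.
\end{equation}
If some edge $xy$ had $\deg(x)\ne\deg(y)$, the column $U_1$ would show that the nonzero nonnegative vector $A(e_x+e_y)$ is an eigenvector of $Q$ for $q_n(G)$. This is impossible, because such an eigenvector is orthogonal to the positive Perron vector of $Q$. So $G$ is regular. Write its degree as $kb$, with $k>0$ real, and put $\hat A=A/b$.

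Now $Q-\frac{7n}{50}I=b(\hat A+(k-14)I)$, and the column $U_0$ in~\eqref{e:kernel} gives
\[p(\hat A)(e_x-e_y)=0,\qquad\text{where }p(t)=t(t-2)(t+k-14).\]
Since $G$ is connected, these vectors $e_x-e_y$ span $\one^\perp$. Thus the eigenvalues of $\hat A$ on $\one^\perp$ lie in $\{2,0,14-k\}$, and $\tr p(\hat A)=p(k)$. On the other hand, $\tr\hat A=\tr\hat A^3=0$ and $\tr\hat A^2=100k$. Therefore
\[k(k-2)(2k-14)=100k(k-16),\]
which simplifies to $(k-22)(k-37)=0$.

Let $g$ be the multiplicity of the eigenvalue $14-k$. Taking the trace of $\hat A(\hat A-2I)$ gives
\[100k=k(k-2)+g(k-14)(k-12).\]
For $k=37$ this yields $g=481/115$, which is not an integer. Hence $k=22$.
\end{proof}

One of the Krein conditions for strongly regular graphs (see~\cite{BH}) is tight for $G_{HS}$. The next proof runs the argument behind that condition without assuming strong regularity, and finds that the eigenvalue $0$ can only come from vertices with equal neighborhoods.

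\begin{lemma}\label{l:blowup}
Let $G$ be an $n$-vertex triangle-free graph and $b=n/100$. If $G$ is $22b$-regular and every eigenvalue of $A$ on $\one^\perp$ lies in $\{2b,0,-8b\}$, then $b$ is an integer and $G$ is a balanced blow-up of $G_{HS}$.
\end{lemma}

\begin{proof}
Consider the matrices
\[T=\frac1{16}\Big(\frac{A^2}b+6A-6J\Big)\qquad\text{and}\qquad R=10T-5A+J.\]
They act as the following scalars on $\one$ and on the eigenspaces of $A$ in $\one^\perp$:
\[\begin{array}{c|cccc}
A&22b&2b&0&-8b\\\hline
T&b&b&0&b\\
R&0&0&0&50b
\end{array}\]
So $T\one=b\one$, $T^2=bT$, and $R$ is positive semidefinite.

If $xy$ is an edge, then $T_{xy}=0$ as $G$ is triangle-free. For all other pairs, including $x=y$,
\begin{equation}\label{e:T}
T_{xy}=\frac1{16}\Big(\frac{|N(x)\cap N(y)|}b-6\Big)\le1,
\end{equation}
with equality exactly when $N(x)=N(y)$. In particular $T_{xx}=1$, and so $\sum_yT_{xy}=\sum_yT_{xy}^2=b$ for every $x$. Row $x$ of $R$ has the entry $-4$ at the $22b$ neighbors of $x$, and the entry $10T_{xy}+1$ at the other $78b$ vertices $y$. Hence
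\[\sum_yR_{xy}^3=-64\cdot22b+1000\sum_yT_{xy}^3+300b+30b+78b=-1000\sum_yT_{xy}^2(1-T_{xy}).\]
By the Schur product theorem the entrywise cube of $R$ is positive semidefinite, so $\sum_{x,y}R_{xy}^3\ge0$. Since all $T_{xy}\le1$, every entry of $T$ must be $0$ or $1$.

Each row of $T$ sums to $b$. So $b$ is an integer, and grouping the vertices by their neighborhoods gives $100$ classes of size $b$. Thus $G$ is a balanced blow-up of a $22$-regular triangle-free graph on $100$ vertices. By~\eqref{e:T}, any two distinct nonadjacent vertices of that graph have $6$ common neighbors. It is therefore $G_{HS}$, by~\cite{Gewirtz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality follows from Lemmas~\ref{l:weighted} and~\ref{l:perron}. If equality holds, then $q_n(G)=7n/50$ and $S-D$ is a multiple of $I$. By Lemmas~\ref{l:spectrum} and~\ref{l:blowup}, $G$ is a balanced blow-up of $G_{HS}$. As $G$ is regular, $S$ is a multiple of $I$. Conversely, for such $G$ and $S$ we have $\Phi(G,S)=(22-8)n/100$.
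\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The first two statements are the cases $S=D$ and $S=0$. For the third, $4D_2^*(G)$ is the minimum of $\one^TA\one+\tr(AZ)$ over positive semidefinite $Z$ with unit diagonal. The point $Z=I$ is strictly feasible. By semidefinite duality there is a diagonal $S$ with $A+S$ positive semidefinite and $4D_2^*(G)=\one^TA\one-\tr S$. Therefore
\begin{equation}\label{e:sandwich}
q_n(G)\le\frac{4D_2^*(G)}n=\frac{\one^T(A-S)\one}n\le\lambda_1(A-S)\le\Phi(G,S).
\end{equation}
Both the bound and its equality case now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}

The bound $(1-2/r)n$ fails for $r=2$, so we cannot induct on it directly. We use a family of statements that interpolates between it and Tur\'an's theorem. For $r\ge1$ and $0\le\kappa\le1$, let $\cP(r,\kappa)$ be the assertion that
\begin{equation}\label{e:P}
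w^T(J-A+\kappa S)w\ge\frac{1+\kappa}r(\one^Tw)^2
\end{equation}
for every $K_{r+1}$-free graph, every diagonal $S$ with $A+S$ positive semidefinite, and every $w\ge0$. The statement $\cP(r,0)$ is the Motzkin--Straus theorem~\cite{MS}, and our goal is $\cP(r,1)$. We let $\kappa$ grow with $r$ until it reaches $1$.

The induction passes to neighborhoods, as in Nikiforov's bound~\cite{Nikiforov} on the least adjacency eigenvalue. As in~\cite{BCLNV}, the test vectors are built from neighborhoods. We estimate the density of triples spanning exactly one edge, from above in Lemma~\ref{l:upper} and from below in the proof of Lemma~\ref{l:rigid}. The two estimates are compatible only if this density is zero.

Let $G$ have positive vertex weights $w$ with sum $1$. We write $\E$ for the expectation over independent vertices with distribution $w$, and use the inner product $\langle f,g\rangle=\E[fg]$ and its norm. Let $M=J-A$, so that $M_{xx}=1$. Define
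\[(\oA f)(x)=\E_y[A_{xy}f(y)],\qquad(\oM f)(x)=\E_y[M_{xy}f(y)],\qquad d=\oM\one,\qquad\oL f=df-\oM f.\]
These operators are self-adjoint and $\oL\one=0$. Since $2|f(x)f(y)|\le f(x)^2+f(y)^2$,
\begin{equation}\label{e:Mbound}
|\langle f,\oM f\rangle|\le\E[df^2].
\end{equation}
Let $M_x$ denote the function $y\mapsto M_{xy}$, and put
\[h(x)=\langle M_x,\oL M_x\rangle=\E_{y,z}[M_{xy}M_{yz}A_{xz}],\qquad P=\E h.\]
Then $h\ge0$, and $P=0$ if and only if nonadjacency is transitive, that is, $G$ is complete multipartite.

\begin{lemma}\label{l:count}
We have $\E_x\|\oL M_x\|^2\ge\frac12P\cdot\min d$.
\end{lemma}

\begin{proof}
Let $u(x,y)=\E_v[A_{xv}M_{yv}]$ and $C(x,y)=\E_v[M_{xv}M_{yv}]$. Then $(\oL M_x)(y)$ equals $u(x,y)$ if $M_{xy}=1$, and $-C(x,y)$ otherwise. Expanding one factor in each square and using the symmetry between $x$ and $z$, we get
\begin{align*}
\E_x\|\oL M_x\|^2&=\E_{x,y}[M_{xy}u(x,y)^2]+\E_{x,z}[A_{xz}C(x,z)^2]\\
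&=\E_{x,y,z}\Big[M_{xy}M_{yz}A_{xz}\Big(\frac{u(x,y)+u(z,y)}2+C(x,z)\Big)\Big].
\end{align*}
A vertex $v$ with $M_{yv}=1$ is adjacent to $x$, to $z$, or to neither. So $d(y)\le u(x,y)+u(z,y)+C(x,z)$, and the lemma follows.
\end{proof}

Let $r\ge2$ and $0<\kappa\le1$. For a real function $\sigma$ on $V(G)$, call $(G,w,\sigma)$ \emph{$(r,\kappa)$-critical} if $G$ is $K_{r+1}$-free, the operator $\oK f=\sigma f+\oA f$ is positive semidefinite, and
\[d(x)+\kappa\sigma(x)=\frac{1+\kappa}r\qquad\text{for all }x.\]
For a critical triple we set
\[a=\frac1r,\qquad k=1+\frac1\kappa,\qquad\eps=d-a,\qquad X=\E[\eps^2],\qquad Y=\E[(1-d)\eps]=(1-a)\E\eps-X.\]
Then $\sigma=a-\eps/\kappa$ and $d-\sigma=k\eps$, so
\begin{equation}\label{e:K}
\oK f=\oL f-k\eps f+\E f.
\end{equation}
Testing $\oK$ on single vertices shows that $\sigma\ge0$, and hence $\eps\le\kappa a$. The Motzkin--Straus theorem gives $\E\eps\ge0$.

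\begin{lemma}\label{l:upper}
Suppose that $\cP(r-1,\kappa')$ holds, where $0\le\kappa'\le\kappa$. Then every $(r,\kappa)$-critical triple satisfies
\begin{equation}\label{e:hx}
h(x)\le\frac{1+\kappa'}{r-1}(1-d(x))\eps(x)+\frac{\kappa-\kappa'}\kappa(\oA\eps)(x)\qquad\text{for all }x.
\end{equation}
Consequently,
\begin{equation}\label{e:upper}
P\le\beta Y,\qquad\text{where }\beta=\frac{1+\kappa'}{r-1}+\frac{\kappa-\kappa'}\kappa>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\diag(\sigma(v)/w_v)$. If $z_v=w_vf(v)$, then $z^T(A+S)z=\langle f,\oK f\rangle$, so $A+S$ is positive semidefinite. The neighborhood of $x$ induces a $K_r$-free graph of total weight $1-d(x)$, and $\E_{y,z}[A_{xy}A_{xz}M_{yz}]=(\oA d)(x)-h(x)$. Applying $\cP(r-1,\kappa')$ to this graph gives
\[\big(\oA(d+\kappa'\sigma)\big)(x)-h(x)\ge\frac{1+\kappa'}{r-1}(1-d(x))^2.\]
To obtain~\eqref{e:hx}, substitute $d+\kappa'\sigma=(1+\kappa')a+\frac{\kappa-\kappa'}\kappa\eps$ and use $a-\frac{1-d(x)}{r-1}=\frac{\eps(x)}{r-1}$. Averaging over $x$ gives~\eqref{e:upper}, since $\E[\oA\eps]=Y$.
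\end{proof}

For $j\ge24$ define
\[\kappa_j=\min\Big\{1,\ \frac{27}{25}-\frac4{j+1}\Big\}.\]
Note that $\kappa_{24}=23/25$, and that $\kappa_j=1$ for $j\ge49$.

\begin{lemma}\label{l:rigid}
Suppose that $\cP(r-1,\kappa')$ holds and that either
\begin{enumerate}
\item[(a)] $r\ge2$, $\kappa'=\frac{r-2}r$ and $\kappa=\frac{r-1}{r+1}$, or
\item[(b)] $r\ge25$, $\kappa'=\kappa_{r-1}$ and $\kappa=\kappa_r$.
\end{enumerate}
Then in every $(r,\kappa)$-critical triple, $G$ is complete $r$-partite and each part has weight $1/r$.
\end{lemma}

\begin{proof}
It suffices to show that $P=X=0$.

\smallskip\noindent\emph{Case (a).} Here $\beta=ka=2/(r-1)$ and $k(1-a)=2$. By~\eqref{e:K} and the identity $(M_x-a)^2=(1-2a)M_x+a^2$,
\begin{align*}
0\le\E_x\langle M_x-a,\oK(M_x-a)\rangle&=P-k\,\E\big[\eps\big((1-2a)d+a^2\big)\big]+X\\
&=P-kaY-k(1-a)X+X=P-\beta Y-X.
\end{align*}
Now~\eqref{e:upper} gives $X=0$. Hence $Y=0$, and so $P=0$.

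\smallskip\noindent\emph{Case (b).} We begin with some numerical bounds. We have
\[a\le\frac1{25},\qquad1+\kappa\ge1+\kappa'\ge\frac{48}{25},\qquad\kappa-\kappa'\le\frac4{r(r+1)},\qquad k\le1+\frac{325}{301}<2.08.\]
Moreover,
\begin{equation}\label{e:beta}
\frac\beta{ka}=\frac{\kappa r(1+\kappa')}{(r-1)(1+\kappa)}+\frac{r(\kappa-\kappa')}{1+\kappa}\le\kappa+\frac1{r-1}+\frac{r(\kappa-\kappa')}{1+\kappa}<\frac{16}{15}.
\end{equation}
The last inequality is clear for $r\ge50$, where $\kappa=\kappa'=1$. For $25\le r\le49$, its left-hand side is at most
\[\frac{27}{25}-\frac1{r+1}\Big(4-\frac{13}{12}-\frac{25}{12}\Big)\le\frac{27}{25}-\frac1{60}=\frac{319}{300}.\]

Since $\eps\le\kappa a$, we have $d\le2a<1$ and $(\oA\eps)(x)\le\kappa a(1-d(x))$. As $h\ge0$, inequality~\eqref{e:hx} yields $\eps\ge-a(r-1)(\kappa-\kappa')/(1+\kappa')\ge-a/12$. Thus
\begin{equation}\label{e:deg}
\frac{11}{12}a\le d\le2a.
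\end{equation}

We test $\oK$ on the mean-zero functions $f_x=M_x-d(x)$. Put
\[\Gamma=\E_x\langle f_x,\oK f_x\rangle\ge0,\qquad\omega(y)=\E_x[f_x(y)^2]=d(y)-2(\oM d)(y)+\E[d^2].\]
By~\eqref{e:K} we have $\Gamma=P-k\,\E[\eps\omega]$. Note that $\oM d=ad+\oM\eps$, that $\langle\eps,\oM\eps\rangle\le2aX$ by~\eqref{e:Mbound}, and that $\E[d^2]\ge a^2$ because $\E\eps\ge0$. Therefore
\begin{align*}
\E[\eps\omega]&=(1-2a)(a\E\eps+X)-2\langle\eps,\oM\eps\rangle+\E\eps\cdot\E[d^2]\\
&\ge a(1-a)\E\eps+(1-6a)X=aY+(1-5a)X.
\end{align*}
As $1-5a\ge0.8$, we obtain
\begin{equation}\label{e:slack}
\Gamma+0.8kX\le P-kaY.
\end{equation}

Next we show that the left-hand side of~\eqref{e:slack} is at least $P/16$. Let $\Pi$ be the orthogonal projection onto the mean-zero functions. If $\E f=0$, then by~\eqref{e:Mbound} and $\kappa\le1$,
\[0\le\langle f,\oK f\rangle=\E[\sigma f^2]-\langle f,\oM f\rangle\le\E[(\sigma+d/\kappa)f^2]=ka\|f\|^2.\]
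So the eigenvalues of $\Pi\oK\Pi$ lie in $[0,ka]$, and $\|\Pi\oK f_x\|^2\le ka\langle f_x,\oK f_x\rangle$. By~\eqref{e:K},
\[\oL M_x=\oL f_x=\Pi\oK f_x+k\Pi(\eps f_x).\]
From~\eqref{e:deg} we get $\omega\le(1-\frac{11}6a)d+4a^2\le2a+\frac{a^2}3\le2.02a$, and hence $\E_x\|\eps f_x\|^2=\E[\eps^2\omega]\le2.02aX$. Lemma~\ref{l:count}, the triangle inequality and the Cauchy--Schwarz inequality now give
\begin{align*}
\frac{11a}{24}P\le\E_x\|\oL M_x\|^2&\le\Big(\sqrt{ka\Gamma}+k\sqrt{2.02aX}\Big)^2\\
&\le ka\Big(1+\frac{2.02}{0.8}\Big)(\Gamma+0.8kX)\le\frac{22a}3(\Gamma+0.8kX),
\end{align*}
where the last step uses $2.08\cdot3.525=7.332<22/3$. So indeed $\Gamma+0.8kX\ge P/16$.

Together with~\eqref{e:slack} and~\eqref{e:upper}, this gives
\[\frac{16}{15}kaY\le P\le\beta Y.\]
The second inequality shows that $Y\ge0$, and then~\eqref{e:beta} forces $Y=0$. Hence $P=0$, and~\eqref{e:slack} gives $X=0$.
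\end{proof}

\begin{corl}\label{c:step}
Under the hypotheses of Lemma~\ref{l:rigid}, $\cP(r,\kappa)$ holds.
\end{corl}

\begin{proof}
Suppose that~\eqref{e:P} fails for $G$ and $S=\diag(s_v)$. Let $w$ minimize its left-hand side subject to $w\ge0$ and $\one^Tw=1$, and delete the vertices of weight zero. Write the minimum as $(1+\kappa)/r-\kappa\eta$ with $\eta>0$, and put $\sigma(v)=s_vw_v+\eta$. Lemma~\ref{l:kkt} gives $d+\kappa\sigma=(1+\kappa)/r$. With $z_v=w_vf(v)$ we have
\[\langle f,\oK f\rangle=z^T(A+S)z+\eta\|f\|^2.\]
So $\oK$ is positive definite and $(G,w,\sigma)$ is $(r,\kappa)$-critical. By Lemma~\ref{l:rigid}, $G$ is complete $r$-partite with parts of weight $1/r$, and thus $d=\sigma=1/r$. But then $\oK$ annihilates the difference of the indicator functions of two parts, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
The statement $\cP(1,0)$ is trivial. By Corollary~\ref{c:step} in case (a), $\cP(r,\frac{r-1}{r+1})$ holds for all $r$. If $A+S$ is positive semidefinite, then $S$ has nonnegative entries, so for $w\ge0$ we get
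\[w^T(A-S)w\le w^T\Big(A-\frac{r-1}{r+1}S\Big)w\le\Big(1-\frac2{r+1}\Big)(\one^Tw)^2.\]
Lemma~\ref{l:perron} gives the last assertion of the theorem.

In particular, $\cP(24,\kappa_{24})$ holds. By Corollary~\ref{c:step} in case (b), $\cP(r,\kappa_r)$ holds for all $r\ge24$. For $r\ge49$ this is $\cP(r,1)$, which is the hypothesis of Lemma~\ref{l:perron} with $c=1-2/r$. Hence $\Phi(G,S)\le(1-2/r)n$.

If equality holds, then $q_n(G)=(1-2/r)n$ and $S-D$ is a multiple of $I$. Take uniform weights and $\sigma=2/r-d$. Then $\oK=Q/n-(1-2/r)I$ is positive semidefinite, so we have an $(r,1)$-critical triple. By Lemma~\ref{l:rigid}, $G$ is a balanced blow-up of $K_r$, and so $S$ is a multiple of $I$. Conversely, such a graph has $\lambda_1(G)=(1-1/r)n$ and $\lambda_n(G)=-n/r$.
\end{proof}

\section{Concluding remarks}

Conjecture~\ref{conj:LNO} remains open for $3\le r\le48$. We have not optimized the threshold $49$. The smallest cases seem to need a different idea, since our induction starts at $\kappa=0$ and takes many steps to reach $\kappa=1$.

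The chain~\eqref{e:sandwich} is valid for every graph. So Theorem~\ref{thm:clique} gives $D_2^*(G)\le\frac{r-2}{4r}n^2$ for $K_{r+1}$-free graphs with $r\ge49$. For even $r$ this is the value of $D_2$ on a balanced blow-up of $K_r$, which Sudakov~\cite{Sudakov} conjectured to be the maximum of $D_2$.

For triangle-free graphs the relaxation behaves differently from the original problem. Its maximum $7n^2/200$ is smaller than the value $n^2/25$ that $D_2$ takes on balanced blow-ups of $C_5$, and by Corollary~\ref{cor:three} these graphs are not extremal for $D_2^*$. Our results give no new upper bound on $D_2$ itself.

\begin{thebibliography}{99}

\bibitem{BCL} J.~Balogh, F.~C. Clemen and B.~Lidick\'y. Max cuts in triangle-free graphs. In \emph{Extended Abstracts EuroComb 2021}, 509--514.

\bibitem{BCLNV} J.~Balogh, F.~C. Clemen, B.~Lidick\'y, S.~Norin and J.~Volec. The spectrum of triangle-free graphs. \emph{SIAM J. Discrete Math.} 37 (2023), 1173--1179.

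\bibitem{Brandt} S.~Brandt. The local density of triangle-free graphs. \emph{Discrete Math.} 183 (1998), 17--25.

\bibitem{BH} A.~E. Brouwer and W.~H. Haemers. \emph{Spectra of Graphs}. Springer, 2012.

\bibitem{CCZ} D.~Cai, Z.~Chen and X.-D. Zhang. A sharp bound for the least signless Laplacian eigenvalue of triangle-free graphs. arXiv:2610.14503, 2026.

\bibitem{Csikvari} P.~Csikv\'ari. Note on the sum of the smallest and largest eigenvalues of a triangle-free graph. \emph{Linear Algebra Appl.} 650 (2022), 92--97.

\bibitem{LNO} L.~de Lima, V.~Nikiforov and C.~Oliveira. The clique number and the smallest $Q$-eigenvalue of graphs. \emph{Discrete Math.} 339 (2016), 1744--1752.

\bibitem{Erdos} P.~Erd\H{o}s. Problems and results in graph theory and combinatorial analysis. In \emph{Proceedings of the Fifth British Combinatorial Conference}, 1976, 169--192.

\bibitem{Gewirtz} A.~Gewirtz. Graphs with maximal even girth. \emph{Canad. J. Math.} 21 (1969), 915--934.

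\bibitem{GW} M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42 (1995), 1115--1145.

\bibitem{HLMNV} P.~Hu, B.~Lidick\'y, T.~Martins, S.~Norin and J.~Volec. Large multipartite subgraphs in $H$-free graphs. In \emph{Extended Abstracts EuroComb 2021}.

\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Nikiforov} V.~Nikiforov. The smallest eigenvalue of $K_r$-free graphs. \emph{Discrete Math.} 306 (2006), 612--616.

\bibitem{Sudakov} B.~Sudakov. Making a $K_4$-free graph bipartite. \emph{Combinatorica} 27 (2007), 509--518.

\bibitem{Wilf} H.~S. Wilf. Spectral bounds for the clique and independence numbers of graphs. \emph{J. Combin. Theory Ser. B} 40 (1986), 113--117.

\bibitem{Zhou} Q.~Zhou. The least signless Laplacian eigenvalue of $\{C_3,C_5\}$-free graphs. arXiv:2610.00875, 2026.

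\end{thebibliography}

\end{document}
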